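\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Undecidability of the toric Hirzebruch problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
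\maketitle

\begin{abstract}
Smooth projective toric varieties generate the unitary cobordism ring $\Omega^U_*$. The toric version of Hirzebruch's problem asks which classes contain such a variety. We prove that this problem is algorithmically unsolvable in every sufficiently large complex dimension $n$. In fact, for every recursively enumerable set $S\subset\Z$ there are classes $\alpha,\beta\in\Omega^U_{2n}$ such that $\alpha+t\beta$ contains a smooth projective toric variety if and only if $t\in S$. The proof assigns an almost complex manifold $X(E)$ to a complex vector bundle $E$ over a toric variety. The key fact is that $X(E)$ is cobordant to a toric variety only if $E$ is a sum of line bundles. We also show that no algorithm recognises the cohomology rings of toric manifolds.
\end{abstract}

\section{Introduction}

By the theorem of Milnor and Novikov, the unitary cobordism ring $\Omega^U_*$ is a polynomial ring, and a class in it is determined by its Chern numbers (see~\cite{st-68}). In 1958 Hirzebruch~\cite{hi-60} asked which collections of Chern numbers come from connected smooth algebraic varieties; see~\cite{bu-ve} for a discussion. The same question can be asked for any natural family of manifolds. Toric varieties are a particularly attractive case, since they are given by finite combinatorial data from which all Chern numbers can be computed.

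Several results show that manifolds with a large torus action are plentiful in $\Omega^U_*$. Buchstaber and Ray, and Buchstaber, Panov and Ray~\cite{bu-ra-98,bu-pa-ra-07}, found a \emph{quasitoric} manifold in every class of real dimension greater than two. Johnston~\cite{jo-04} constructed polynomial generators of $\Omega^U_*$ among connected projective varieties. Wilfong~\cite{wi-16} found smooth projective \emph{toric} generators in many dimensions, and Solomadin and Ustinovskiy~\cite{so-us-16} found them in all the remaining ones. Since toric varieties are not closed under connected sum, these results do not settle the full realisation question:
\begin{center}
\emph{Which classes in $\Omega^U_{2n}$ contain a smooth projective toric variety?}
\end{center}
We call this the \emph{toric Hirzebruch problem}. It was studied by Wilfong~\cite{wi-13}. The $\chi_y$-genus of a toric variety records the $h$-vector of its polytope, so the Todd genus must equal $1$ and the inequalities of the $g$-theorem must hold. Wilfong showed that these conditions are not sufficient, answered the question up to complex dimension three, and obtained partial results in dimension four.

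One might hope for a general answer in terms of equalities, inequalities and congruences between Chern numbers. We show that no effective answer of any kind exists. Throughout, $n$ denotes the \emph{complex} dimension. Recall that a set of integers is \emph{recursively enumerable} if some algorithm lists its elements, and that membership in such a set may be undecidable. The main result of the paper is the following.

\begin{thm}\label{thm:intro}
There is a number $n_0$ with the following property. For every $n\ge n_0$ and every recursively enumerable set $S\subset\Z$ there exist $\alpha,\beta\in\Omega^U_{2n}$ such that
\[
\alpha+t\beta\ \text{ contains a smooth projective toric variety}\quad\Longleftrightarrow\quad t\in S.
\]
In particular, for each fixed $n\ge n_0$ no algorithm decides whether a given collection of integers is the collection of Chern numbers of a smooth projective toric $n$-fold.
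\end{thm}

For example, there is an arithmetic progression in $\Omega^U_{2n}$ whose toric terms are exactly those with prime index. Listing all fans shows that the set of toric classes is itself recursively enumerable. So the theorem describes precisely which subsets of $\Z$ arise in this way.

The proof has two parts. First we use the solution of Hilbert's tenth problem~\cite{ma-70,da-73} to show that one cannot decide whether a topological complex vector bundle $E$ over a toric fivefold is a sum of line bundles. Then we build from $E$ a projectivisation $X(E)$, which is toric when $E$ splits. The main difficulty is the converse, since a toric variety cobordant to $X(E)$ need not resemble a projectivisation in any obvious way. We arrange that the Chern classes of $X(E)$ generate its cohomology in all high degrees. This allows us to transfer the classes of the invariant divisors from \emph{any} cobordant toric variety to $X(E)$, where they produce a splitting of $E$.

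Hilbert's tenth problem has been used in topology before, for instance for immersions and embeddings~\cite{ma-we}. Our splitting problem is akin to the problem of tensor rank over $\Z$, which Shitov~\cite{sh-16} proved undecidable. We do not use these results, and we know of no earlier undecidability theorem for toric representatives.

The method has two further applications. The paper~\cite{so-us-16} asks for toric generators whose polytopes have as few vertices as possible. We show that for quasitoric representatives of arbitrary classes the least number of vertices is not computable (Corollary~\ref{cor:vertices}). We also show that one cannot decide whether a simply connected manifold is diffeomorphic to a toric variety, or even has the cohomology ring of one (Theorem~\ref{thm:ring}).

\section{Projectivisations over toric varieties}

\subsection{Toric manifolds and complex vector bundles}\label{sec:facts}

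We recall some standard facts; see~\cite{bu-pa-15}. Let $X$ be a smooth complete toric variety or an omnioriented quasitoric manifold of real dimension $2n$, and let $\mc K$ be its underlying simplicial sphere. The ring $H^*(X;\Z)$ is torsion-free. It is the quotient of the face ring $\Z[\mc K]$ by $n$ linear forms, which form a regular sequence in $\Q[\mc K]$. The stable tangent bundle of $X$ is a sum of complex line bundles. The total Betti number of $X$ is the number of fixed points of the torus, and for a toric variety it equals the Chern number $c_n[X]$.

\begin{definition}
A closed connected stably complex manifold $X$ is \emph{of toric type} if $H^*(X;\Q)$ is generated by $H^2(X;\Q)$ and the stable tangent bundle of $X$ is a sum of complex line bundles.
\end{definition}

Vector bundles in this paper are topological complex vector bundles. A bundle \emph{splits} if it is a sum of line bundles. We write $\mc O(x)$ for the line bundle with first Chern class $x$. We write $s_j$ for the sum of the $j$-th powers of the Chern roots; thus $s_j(X)\in H^{2j}(X)$ is a cohomology class.

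Let $B$ be a smooth projective toric variety of dimension $d$, and let $r\ge d$. The map $BU(r)\to BU$ is $(2r+1)$-connected, so every element of $K^0(B)$ of virtual rank $r$ is represented by a unique bundle of rank $r$. The Chern character is injective on $K^0(B)$. Hence a bundle $E$ of rank $r\ge d$ splits if and only if
\begin{equation}\label{eq:split}
\ch E=\exp(b_1)+\dots+\exp(b_r)\quad\text{for some } b_1,\dots,b_r\in H^2(B;\Z).
\end{equation}

Let $\mc E$ be a bundle of rank $q$ over a compact complex manifold $Z$. Its projectivisation $p\colon\P(\mc E)\to Z$ is an almost complex manifold. If $\gamma$ is the dual of the tautological line bundle and $v=c_1(\gamma)$, then
\begin{equation}\label{eq:proj}
H^*(\P(\mc E))=H^*(Z)[v]\Big/\Bigl(\sum_i c_i(\mc E)v^{q-i}\Bigr),\qquad
T\P(\mc E)\oplus\C\simeq(p^*\mc E\otimes\gamma)\oplus p^*TZ.
\end{equation}
Integration along the fibres sends the powers of $v$ to the components of $c(\mc E)^{-1}$. Every line bundle over a smooth projective toric variety is algebraic. So if $Z$ is such a variety and $\mc E$ splits, then $\P(\mc E)$ is isomorphic, as a stably complex manifold, to a smooth projective toric variety.

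\subsection{The manifolds \texorpdfstring{$X(E)$}{X(E)}}\label{sec:XE}

Fix a smooth projective toric variety $B$ of dimension $d\ge1$ and an integer $r\ge d$. Let $\rho$ be the rank of $H^2(B;\Z)$, and put
\[
h=6(\rho+3),\qquad K=(d+1)(h+5),\qquad q=r+h+K.
\]
Let $u_1,u_2$ be the hyperplane classes of the two factors of $\C P^{N_1}\times\C P^{N_2}$. The numbers $N_1,N_2$ will be chosen later. We make two choices that do not depend on them.

First, choose distinct points $\lambda_0,\lambda_1,\dots,\lambda_{h+1}$ of the lattice $\Z u_1\oplus\Z u_2$ such that $\lambda_1=0$, $\lambda_2=u_1$, $\lambda_3=u_2$, and
\begin{equation}\label{eq:generic}
\lambda_i-\lambda_j\ \text{ and }\ \lambda_k-\lambda_l\ \text{ are not parallel for different pairs }\{i,j\}\ne\{k,l\}.
\end{equation}
This can be done one point at a time, since each new point has to avoid only finitely many lines.

Second, divide the indices $1,\dots,h$ into six \emph{blocks} of $\rho+3$ consecutive indices. Choose classes $\mu_1,\dots,\mu_h\in H^2(B;\Z)$ so that in each block the first three are zero and the others form a basis of $H^2(B;\Z)$.

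\begin{definition}
For a bundle $E$ of rank $r$ over $B$, let $X(E)$ be the projectivisation of the rank $q$ bundle
\[
\mc E=\bigl(E\otimes\mc O(\lambda_0)\bigr)\oplus\bigoplus_{k=1}^h\mc O(\lambda_k+\mu_k)\oplus\mc O(\lambda_{h+1})^{\oplus K}
\]
over $B\times\C P^{N_1}\times\C P^{N_2}$. Its complex dimension is $n=d+N_1+N_2+q-1$.
\end{definition}

We call the classes $\omega_k=v+\lambda_k+\mu_k$, $1\le k\le h$, the \emph{markers}. By~\eqref{eq:generic} no three of the points $\lambda_k$ are collinear. Therefore the markers of any one block form a basis of $H^2(X(E);\Q)$. The markers of the first block form a basis of $H^2(X(E);\Z)$.

From now on cohomology rings are graded by half the topological degree. Put $R=H^*(B;\Q)$ and $A=H^*(X(E);\Q)$. By~\eqref{eq:proj},
\[
A=\widehat A/(u_1^{N_1+1},u_2^{N_2+1}),\qquad \widehat A=R[v,u_1,u_2]/(f),
\]
where $f$ is homogeneous of degree $q$ and monic in $v$. Thus $\widehat A$ is a free module over $\Q[u_1,u_2]$, and the dimensions of its graded pieces do not depend on $E$, $N_1$ or $N_2$. If $\varepsilon_1,\dots,\varepsilon_r$ are the Chern roots of $E$ and $\nu_i=N_i+1$, then for $j\ge1$
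\begin{equation}\label{eq:sj}
s_j(X(E))=s_j(B)+\nu_1u_1^j+\nu_2u_2^j+\sum_{i=1}^r(v+\lambda_0+\varepsilon_i)^j+\sum_{k=1}^h\omega_k^j+K(v+\lambda_{h+1})^j.
\end{equation}
The total Betti number of $X(E)$ is
\[
V=\chi(B)\,\nu_1\nu_2\,q=c_n[X(E)].
\]

\section{Toric classes in the ring \texorpdfstring{$\Omega^U_*$}{OU}}

\subsection{Proof of the main theorem}

The proof rests on two key lemmas. The first encodes a recursively enumerable set by a family of vector bundles.

\begin{lm}\label{lm:key1}
Let $U\subset\Z^2$ be a recursively enumerable set. For every sufficiently large $r$ there exist a smooth projective toric fivefold $B$ and bundles $E_t$ of rank $r$ over $B$, indexed by $t=(t_1,t_2)\in\Z^2$, such that
\begin{itemize}
\item[a)] $\ch E_t=\ch E_0+t_1\kappa_1+t_2\kappa_2$, where $\kappa_1,\kappa_2\in H^6(B;\Z)$;
\item[b)] $E_t$ splits if and only if $t\in U$.
\end{itemize}
\end{lm}

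The second says that the cobordism class of $X(E)$ detects whether $E$ splits.

\begin{lm}\label{lm:key2}
Let $B$ and $r$ be as in Section~\ref{sec:XE}. One can choose $N_1$ so that the following holds for every $N_2\ge2N_1$ and every bundle $E$ of rank $r$ over $B$. If the class $[X(E)]$ contains a manifold of toric type with total Betti number at most $V$, then $E$ splits.
\end{lm}

We postpone their proofs and first deduce a more precise form of Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
There is a number $n_0$ such that for every $n\ge n_0$ and every recursively enumerable set $S\subset\Z$ there exist $\alpha,\beta\in\Omega^U_{2n}$ and an integer $V$ for which the following conditions on $t\in\Z$ are equivalent:
\begin{itemize}
\item[a)] $t\in S$;
\item[b)] $\alpha+t\beta$ contains a smooth projective toric variety;
\item[c)] $\alpha+t\beta$ contains a smooth complete toric variety;
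\item[d)] $\alpha+t\beta$ contains a manifold of toric type with total Betti number at most $V$.
\end{itemize}
Moreover, $c_n[\alpha+t\beta]=V$ for all $t$.
\end{thm}

\begin{proof}
Let $U\subset\Z^2$ be a universal recursively enumerable set, so that every recursively enumerable subset of $\Z$ has the form $\{t:(k,t)\in U\}$ for some $k$. Take $r\ge5$, $B$ and the bundles $E_{(k,t)}$ from Lemma~\ref{lm:key1}, and take $N_1$ from Lemma~\ref{lm:key2}. Put $n_0=3N_1+q+4$. For every $n\ge n_0$ there is $N_2\ge2N_1$ for which the manifolds $X(E)$ have dimension $n$.

Choose $k$ corresponding to $S$, and put $X_t=X(E_{(k,t)})$. Integrating along the fibres, we can write each Chern number of $X_t$ as the integral over $B$ of a polynomial in the components of $\ch E_{(k,t)}$. The coefficients of this polynomial lie in $R$ and do not depend on $t$. Since $\kappa_2^2\in H^{12}(B)=0$, each Chern number is an affine function of $t$. Hence
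\[
[X_t]=\alpha+t\beta,\qquad\text{where }\alpha=[X_0],\quad\beta=[X_1]-[X_0].
\]

If $t\in S$, then $E_{(k,t)}$ splits and $X_t$ is a smooth projective toric variety. So a) implies b), and clearly b) implies c). A smooth complete toric variety in the class $[X_t]$ is of toric type and has total Betti number $c_n[X_t]=V$, so c) implies d). Finally, if d) holds, then $E_{(k,t)}$ splits by Lemma~\ref{lm:key2}, and $t\in S$ by Lemma~\ref{lm:key1}.
\end{proof}

Taking for $S$ an undecidable recursively enumerable set, we obtain the last assertion of Theorem~\ref{thm:intro}.

\begin{rem}
The $\chi_y$-genus is multiplicative for projectivisations. So all the classes $\alpha+t\beta$ have the $\chi_y$-genus of the toric variety $B\times\C P^{N_1}\times\C P^{N_2}\times\C P^{q-1}$. In particular, they all satisfy the conditions coming from the $g$-theorem.
\end{rem}

\subsection{Diophantine equations and split bundles}

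In this subsection we prove Lemma~\ref{lm:key1}. We use the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{ma-70,da-73} in the following form: for every recursively enumerable set $U\subset\Z^2$ there is a polynomial $P$ with integer coefficients such that $t\in U$ if and only if $P(t,w)=0$ for some integer vector $w$.

We first put the equation into a special shape. The unknowns will be pairs $(x_i,y_i)\in\Z^2$, and we write
\[
z_i=x_iy_i,\qquad T_i=(x_i,y_i,z_i)\in\Z^3.
\]

\begin{lm}\label{lm:normal}
For every recursively enumerable set $U\subset\Z^2$ there are integers $c_{ji}$ and vectors $W_j\in\Z^3$, where $1\le j\le m$ and $1\le i\le l$, with the following property. Put $W_j(t)=W_j+(0,0,t_j)$ for $j=1,2$, and $W_j(t)=W_j$ for $j>2$. Then $t\in U$ if and only if the system
\begin{equation}\label{eq:system}
\sum_{i=1}^l c_{ji}T_i=W_j(t),\qquad j=1,\dots,m,
\end{equation}
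has a solution in integer pairs $(x_i,y_i)$.
\end{lm}

\begin{proof}
We show which conditions can be imposed by equations of the form~\eqref{eq:system}, at the cost of adding new pairs.

\emph{Fixing one coordinate.} Given a pair $a$, take a new pair $b$ and the equation $T_a-T_b=(0,1,c)$. It says that $x_b=x_a$, $y_b=y_a-1$ and $x_a=c$. So it imposes on the old unknowns exactly the condition $x_a=c$. In the same way $T_a-T_b=(1,0,c)$ imposes $y_a=c$.

\emph{Linear equations.} Take new pairs $a,b$ with $x_a=0$ and $x_b=1$. Then $T_a+T_b=(1,y_a+y_b,y_b)$ runs through all vectors with first coordinate $1$. Therefore the equation
\[
\sum c_iT_i+T_a+T_b=(c+1,0,0)
\]
imposes exactly the condition $\sum c_ix_i=c$. By symmetry we can impose $\sum c_iy_i=c$. If instead $x_a=0$ and $y_b=0$, then $T_a+T_b=(x_b,y_a,0)$, and the equation
\begin{equation}\label{eq:zlin}
\sum c_iT_i+T_a+T_b=(0,0,c)
\end{equation}
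imposes exactly $\sum c_iz_i=c$.

\emph{Products.} Given pairs $i,i',i''$, take new pairs $a,a',a''$ and impose
\[
y_{a'}=1,\quad x_{a'}=x_a,\quad x_{a''}=1,\quad y_{a''}=y_a,\quad z_{a'}=z_{i'},\quad z_{a''}=z_{i''},\quad z_a=z_i.
\]
These conditions force $x_a=z_{i'}$ and $y_a=z_{i''}$. They can be met if and only if $z_i=z_{i'}z_{i''}$.

By introducing new unknowns for $t_1,t_2$ and for the monomials of $P$, we replace $P(t,w)=0$ by a system consisting of two equations $w_1=t_1$, $w_2=t_2$, equations of the form $w=w'w''$, and linear equations not involving $t$. Represent each unknown by the product $z_i$ of its own pair; this product can be any integer. The three constructions above then give a system of the form~\eqref{eq:system}. The parameters $t_1,t_2$ occur only as the constants $c$ in two equations~\eqref{eq:zlin}, which we list first.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:key1}]
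Take the system~\eqref{eq:system}. Adding unconstrained pairs, we may assume that $r=l+9$. Put $c_{ji}=0$ for $l<i\le r$.

Let $F$ be obtained from $\C P^2$ by $m+1$ successive blow-ups at torus-fixed points. Let $g_0,\dots,g_m\in H^2(F;\Z)$ be the pull-backs of the exceptional classes. Together with the class of a line they form a basis. They satisfy $g_jg_k=0$ for $j\ne k$, and $g_j^2=-\pi$, where $\pi$ is the class of a point.

Let $Y$ be obtained from $(\C P^1)^3$ by $r$ successive blow-ups at torus-fixed points. The group $H^2(Y;\Z)$ has a basis $\theta_1,\theta_2,\theta_3,e_1,\dots,e_r$, where the $\theta_a$ come from the three factors and the $e_i$ are the pull-backs of the exceptional classes. We have $\theta_a^2=0$, $\theta_ae_i=0$, and $e_ie_k=0$ for $i\ne k$. The classes $\theta_a\theta_b$ with $a<b$ and the classes $e_i^2$ form a basis of $H^4(Y;\Z)$.

Put $B=F\times Y$, and consider the pairwise distinct classes
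\[
a_i=i\,g_0+2\sum_{j=1}^m c_{ji}g_j\in H^2(F;\Z),\qquad i=1,\dots,r.
\]
For a vector $W=(W',W'',W''')$ write $W\cdot\boldsymbol\theta=W'\theta_1+W''\theta_2+W'''\theta_1\theta_2$. Since $2g_j=\exp(g_j)-\exp(-g_j)$ and $\theta_a=\exp(\theta_a)-1$, the right-hand side of
\begin{equation}\label{eq:Et}
\ch E_t=\sum_{i=1}^r\exp(a_i+e_i)+\sum_{j=1}^m2g_j\,\bigl(W_j(t)\cdot\boldsymbol\theta\bigr)
\end{equation}
is the Chern character of a virtual bundle of rank $r$. As $r\ge5$, this formula defines a bundle $E_t$ of rank $r$. Property a) holds with $\kappa_j=2g_j\theta_1\theta_2$.

We claim that $E_t$ splits if and only if there are integer pairs $(x_i,y_i)$, $1\le i\le r$, with
\begin{equation}\label{eq:inF}
\sum_{i=1}^r\exp(a_i)\,T_i=\sum_{j=1}^m2g_j\,W_j(t)\quad\text{in } H^*(F;\Q)^3.
\end{equation}
Indeed, for $b_i=a_i+e_i+x_i\theta_1+y_i\theta_2$ we have
\[
\exp(b_i)=\exp(a_i+e_i)+\exp(a_i)\,(T_i\cdot\boldsymbol\theta),
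\]
so~\eqref{eq:inF} implies~\eqref{eq:split}. Conversely, suppose that~\eqref{eq:split} holds with
\[
b_i=a_i'+x_i\theta_1+y_i\theta_2+w_i\theta_3+\sum_{k=1}^r n_{ik}e_k,\qquad a'_i\in H^2(F;\Z).
\]
View~\eqref{eq:split} as an identity in $H^*(Y)$ with coefficients in $H^*(F;\Q)$. The degree zero part of the coefficient of $e_k^2$ gives $\sum_i n_{ik}^2=1$. So $n_{ik}\neq0$ for exactly one index $i=i(k)$. The coefficient of $e_k$ gives $n_{i(k)k}\exp(a'_{i(k)})=\exp(a_k)$, whence $a'_{i(k)}=a_k$. Since the $a_k$ are distinct, $k\mapsto i(k)$ is a permutation, and we may renumber so that $a_i'=a_i$. Now the coefficients of $\theta_1$, $\theta_2$ and $\theta_1\theta_2$ give~\eqref{eq:inF}. This proves the claim.

It remains to compare~\eqref{eq:inF} with~\eqref{eq:system}. The coefficients of $g_1,\dots,g_m$ in~\eqref{eq:inF} give exactly~\eqref{eq:system}, multiplied by $2$. So if $E_t$ splits, then $t\in U$.

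For the converse, let $\Gamma\subset H^*(F;\Q)$ be the ring generated by $\exp(g_0)$. As an abelian group it has the basis $1$, $\exp(g_0)-1$, $(\exp(g_0)-1)^2=-\pi$. The element $\exp(g_0)$ is a unit of $\Gamma$, so any three consecutive powers of it also form a basis. We have
\[
\exp(a_i)=\exp(ig_0)+2\sum_jc_{ji}g_j-2\Bigl(\sum_jc_{ji}^2\Bigr)\pi\equiv2\sum_jc_{ji}g_j\pmod\Gamma.
\]
Thus, if $T_1,\dots,T_l$ solve~\eqref{eq:system}, the difference between $\sum_{i\le l}\exp(a_i)T_i$ and the right-hand side of~\eqref{eq:inF} lies in $\Gamma^3$. We cancel it using the last nine pairs, for which $a_i=ig_0$. For the first three of them take $T_i=(1,y_i,y_i)$ and choose the $y_i$ to cancel the third coordinate. For the next three take $T_i=(x_i,0,0)$ and cancel the first coordinate. For the last three take $T_i=(0,y_i,0)$ and cancel the second. Then~\eqref{eq:inF} holds, and $E_t$ splits.
\end{proof}

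\subsection{Chern classes of \texorpdfstring{$X(E)$}{X(E)} generate in high degrees}

This subsection and the next contain the proof of Lemma~\ref{lm:key2}. We keep the notation of Section~\ref{sec:XE}. It is essential that the bound in the following lemma does not depend on $E$, $N_1$ or $N_2$.

\begin{lm}\label{lm:generate}
There is a number $j_0\ge q$ with the following property. For every bundle $E$ of rank $r$, and all $N_1\ge q$ and $N_2>N_1+q$, every element of $A^j$ with $j\ge j_0$ is a polynomial in the classes $s_i(X(E))$.
\end{lm}

\begin{proof}
We treat the coordinates of $c_1(E),\dots,c_d(E)$ in a homogeneous basis of $R$, and the numbers $\nu_1,\nu_2$, as independent variables of degree zero. Let $\Lambda$ be the polynomial ring over $\C$ in these variables, with the element
\[
\Delta=\prod_{c=-q}^{q}(\nu_1+c)(\nu_2+c)(\nu_1+\nu_2+c)(\nu_1-\nu_2+c)
\]
inverted. The polynomial $f$ and the right-hand side of~\eqref{eq:sj} make sense over $\Lambda$. They define a graded ring
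\[
\mc H=(\Lambda\otimes R)[v,u_1,u_2]/(f)
\]
and elements $s_j\in\mc H^j$. Let $\mc S\subset\mc H$ be the $\Lambda$-subalgebra generated by all the $s_j$. The inequalities for $N_1,N_2$ ensure that $\Delta(N_1+1,N_2+1)\ne0$. So it suffices to show that $\mc S^j=\mc H^j$ for all large $j$; the lemma then follows by specialising the variables. We study the morphism $\Phi\colon\Spec\mc H\to\Spec\mc S$.

\emph{The morphism $\Phi$ is injective on closed points.} A closed point of $\Spec\mc H$ is given by a point of $\Spec\Lambda$ and complex values of $v,u_1,u_2$ satisfying $f=0$. All elements of $R$ of positive degree vanish there. By~\eqref{eq:sj}, the value of $s_j$ is the $j$-th moment of the complex measure
\[
\sigma=\nu_1\delta_{u_1}+\nu_2\delta_{u_2}+r\,\delta_{v+\lambda_0}+\sum_{k=1}^h\delta_{v+\lambda_k}+K\delta_{v+\lambda_{h+1}}
\]
on $\C$. Its total mass is $\nu_1+\nu_2+q$. A measure with finite support is determined by its moments. So two points $(v,u_1,u_2)$ and $(\tilde v,\tilde u_1,\tilde u_2)$ with the same image lie over the same point of $\Spec\Lambda$ and have the same measure. If $u_1\ne\tilde u_1$, then comparing the masses at $u_1$ gives $\nu_1+\epsilon\nu_2+c=0$ with $\epsilon\in\{0,\pm1\}$ and an integer $c$ with $|c|\le q$. This contradicts $\Delta\ne0$. Hence $u_1=\tilde u_1$, and likewise $u_2=\tilde u_2$. Comparing the first moments gives $v=\tilde v$.

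\emph{The morphism $\Phi$ is finite.} By the previous step, the $s_j$ vanish simultaneously only where $v=u_1=u_2=0$. By the Nullstellensatz, the ideal generated by some finite set $s_1,\dots,s_a$ contains all elements of $\mc H$ of large degree. By the graded Nakayama lemma, $\mc H$ is a finite module over $\Lambda[s_1,\dots,s_a]$. Hence $\mc S$ is a finitely generated $\Lambda$-algebra and $\mc H$ is finite over it.

\emph{The morphism $\Phi$ is injective on tangent spaces where $(v,u_1,u_2)\ne0$.} At such a point $(u_1,u_2)\neq0$, because otherwise $f=0$ would read $v^q=0$. Let $D\colon\mc H\to\C$ be a derivation at this point that vanishes on $\mc S$, and so on $\Lambda$. Since $R$ is generated in degree one, $D$ vanishes on $R^{\ge2}$. Formula~\eqref{eq:sj} gives
\[
0=Ds_j=j\sum_{z\in\C}z^{j-1}D_z\qquad(j\ge1),
\]
with the convention $0^0=1$. Here $D_z$ is the sum of $Dc_1$ over those summands of the stable tangent bundle that are located at the point $z$. The summand $TB$ is located at $0$, and the others are located at the atoms of $\sigma$ displayed above. By the Vandermonde determinant, $D_z=0$ for all $z$. In particular, $D\omega_k=0$ whenever no other summand is located at the point $v+\lambda_k$.

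By~\eqref{eq:generic}, at most one pair among the numbers $v+\lambda_0,\dots,v+\lambda_{h+1}$ coincides. This affects at most two markers. Each of the values $0,u_1,u_2$ affects at most one further marker. So at most five markers are affected, and $D$ vanishes on all the markers of one of the six blocks. These markers generate $\mc H$ as a $\Lambda$-algebra, so $D=0$.

A finite morphism of schemes of finite type over $\C$ that is injective on closed points and on tangent spaces is a closed immersion (see~\cite[II, Lemma 7.4]{ha-77}). Hence the finitely generated graded $\mc S$-module $\mc H/\mc S$ is supported on the zero set of the ideal $\mc S^{>0}$. It is therefore annihilated by a power of this ideal, and so it vanishes in all large degrees.
\end{proof}

We can now choose $N_1$. Put
\begin{equation}\label{eq:N1}
C=2\sum_{j<j_0}\dim\widehat A^j,\qquad N_1=5^{C+1}j_0,
\end{equation}
and let $N_2\ge2N_1$. Then Lemma~\ref{lm:generate} applies, and $A$ coincides with $\widehat A$ in degrees at most $N_1$.

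\subsection{Chern numbers of \texorpdfstring{$X(E)$}{X(E)} detect splittings}

Write $X=X(E)$. Let $X'$ be a manifold of toric type that is cobordant to $X$ and has total Betti number at most $V$. Put $A'=H^*(X';\Q)$. Let $x_1,x_2,\dots\in H^2(X';\Z)$ be the first Chern classes of the line bundles whose sum is the stable tangent bundle of $X'$. The next lemma transfers these classes to $X$.

\begin{lm}\label{lm:transfer}
There is a linear map $\vartheta\colon H^2(X';\Q)\to H^2(X;\Q)$ such that
\begin{itemize}
\item[a)] $\langle w_1\cdots w_n,[X']\rangle=\langle\vartheta(w_1)\cdots\vartheta(w_n),[X]\rangle$ for all $w_1,\dots,w_n\in H^2(X';\Q)$;
\item[b)] $\sum_i\vartheta(x_i)^j=s_j(X)$ for $1\le j\le K$.
\end{itemize}
\end{lm}

\begin{proof}
Let $\mc P=\Q[s_1,s_2,\dots]$ with $\deg s_j=j$. Let $\phi\colon\mc P\to A$ and $\phi'\colon\mc P\to A'$ be the characteristic maps of $X$ and $X'$. The two manifolds have the same Chern numbers, so they define the same pairing $\mc P^j\times\mc P^{n-j}\to\Q$.

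Let $j_0\le j\le n-j_0$. By Lemma~\ref{lm:generate}, $\phi$ is surjective in degrees $j$ and $n-j$. By Poincar\'e duality on $X$, the kernel of the pairing in $\mc P^j$ is the kernel of $\phi$. It obviously contains the kernel of $\phi'$. Hence $\dim A'^j\ge\dim A^j$. Call $j$ \emph{good} if equality holds. In a good degree $\phi'$ is surjective and has the same kernel as $\phi$. So there is a unique isomorphism
\[
\Theta\colon A'^j\to A^j\quad\text{with}\quad\Theta\circ\phi'=\phi.
\]
We have $\Theta(ww')=\Theta(w)\Theta(w')$ whenever the degrees of $w$, $w'$ and $ww'$ are good.

The pieces $A^j$ with $j<j_0$ or $j>n-j_0$ have total dimension $C$. Since $\dim A'\le\dim A$, at most $C$ degrees in the interval $[j_0,n-j_0]$ are not good. By~\eqref{eq:N1}, the $C+1$ disjoint intervals $[5^ij_0,5^{i+1}j_0)$ with $0\le i\le C$ lie in this interval. So there is a number $M\ge j_0$ with $5M\le N_1$ such that all degrees in $[M,5M)$ are good. In these degrees $A=\widehat A$.

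Let $U_1,U_2\in A'^M$ be the elements with $\Theta(U_i)=u_i^M$. For $w\in A'^1$ we have
\[
\Theta(wU_1)\,u_2^M=\Theta(wU_1U_2)=\Theta(wU_2)\,u_1^M.
\]
Since $\widehat A$ is free over $\Q[u_1,u_2]$, there is a unique element $\vartheta(w)\in A^1$ with
\[
\Theta(wU_1)=\vartheta(w)\,u_1^M.
\]
This defines the linear map $\vartheta$. For $w'\in A'^j$ with $M\le j<3M$ we have
\[
\Theta(ww')\,u_1^M=\Theta(ww'U_1)=\Theta(wU_1)\,\Theta(w')=\vartheta(w)\,\Theta(w')\,u_1^M.
\]
Multiplication by $u_1$ is injective in $\widehat A$, so $\Theta(ww')=\vartheta(w)\Theta(w')$. By induction,
\begin{equation}\label{eq:monomial}
\Theta(w_1\cdots w_jU_1)=\vartheta(w_1)\cdots\vartheta(w_j)\,u_1^M\qquad(1\le j\le2M)
\end{equation}
for all $w_1,\dots,w_j\in A'^1$.

To prove b), note that $K<q\le M$ and $\phi'(s_j)=\sum_ix_i^j$. Choose $p\in\mc P^M$ with $\phi'(p)=U_1$, so that $\phi(p)=u_1^M$. For $j\le K$, formula~\eqref{eq:monomial} gives
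\[
\sum_i\vartheta(x_i)^j\,u_1^M=\Theta\bigl(\phi'(s_jp)\bigr)=\phi(s_jp)=s_j(X)\,u_1^M,
\]
and we can cancel $u_1^M$.

To prove a), let first $M\le j<2M$. The left-hand side of~\eqref{eq:monomial} then equals $\Theta(w_1\cdots w_j)u_1^M$, so $\Theta(w_1\cdots w_j)=\vartheta(w_1)\cdots\vartheta(w_j)$. In other words, there is $p\in\mc P^j$ with
\[
\phi'(p)=w_1\cdots w_j,\qquad\phi(p)=\vartheta(w_1)\cdots\vartheta(w_j).
\]
A product of $n$ factors can be cut into products whose lengths lie in $[M,2M)$. So such an element $p$ exists for $j=n$ as well. The two sides of a) are the corresponding Chern numbers of $X'$ and $X$, and they are equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:key2}]
Write $\vartheta(x_i)=\ell_i+b_i$, where $\ell_i$ is a rational linear form in $v,u_1,u_2$ and $b_i\in H^2(B;\Q)$. Since $K<q\le N_1$, the ring $A$ coincides with the polynomial ring $R[v,u_1,u_2]$ in degrees at most $K$. So the identities of Lemma~\ref{lm:transfer}\,b) hold in this polynomial ring.

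Substitute for $v,u_1,u_2$ real numbers that are linearly independent over $\Q$. Distinct rational linear forms then take distinct values, and we identify the forms with their values. For every real polynomial $\psi$ of degree at most $K$ with $\psi(0)=0$ we obtain
\begin{equation}\label{eq:psi}
\sum_i\psi(\ell_i+b_i)=\sum_{x}\psi(x)\quad\text{in }R\otimes\R,
\end{equation}
where $x$ runs through the Chern roots appearing in~\eqref{eq:sj}. The constant terms of these roots form the set
\[
\mc L=\{0,\ u_1,\ u_2,\ v+\lambda_0,\ \dots,\ v+\lambda_{h+1}\}
\]
of $h+5$ real numbers.

First take $\psi(z)=\prod_{\ell\in\mc L}(z-\ell)^2$. The degree zero part of~\eqref{eq:psi} reads $\sum_i\psi(\ell_i)=0$. All the terms are non-negative, so every $\ell_i$ belongs to $\mc L$.

Next fix a non-zero $\ell\in\mc L$. By Hermite interpolation there is a polynomial $\psi$ of degree less than $(d+1)(h+5)=K$ that agrees with $\exp(z-\ell)$ to order $d+1$ at $\ell$ and vanishes to order $d+1$ at the other points of $\mc L$. Since $R^{>d}=0$, formula~\eqref{eq:psi} with $\ell=v+\lambda_k$ gives
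\begin{align}
\sum_{i:\ \ell_i=v+\lambda_k}\exp(b_i)&=\exp(\mu_k)\qquad(1\le k\le h),\label{eq:markers}\\
\sum_{i:\ \ell_i=v+\lambda_0}\exp(b_i)&=\ch E.\label{eq:found}
\end{align}
Looking at degree zero, we see that the sum~\eqref{eq:markers} has one term and the sum~\eqref{eq:found} has $r$ terms.

It remains to show that the classes $b_i$ are integral. By~\eqref{eq:markers}, every marker $\omega_k$ is one of the classes $\vartheta(x_i)$. Lemma~\ref{lm:transfer}\,a) therefore shows that
\[
\langle\vartheta(x_i)\,\omega_{k_1}\cdots\omega_{k_{n-1}},[X]\rangle\in\Z
\]
for all $i$ and all $k_1,\dots,k_{n-1}$, because this number is the value on $[X']$ of a product of integral classes. The markers generate the torsion-free ring $H^*(X;\Z)$. By integral Poincar\'e duality, $\vartheta(x_i)\in H^2(X;\Z)$, and so $b_i\in H^2(B;\Z)$. Now~\eqref{eq:found} is an identity of the form~\eqref{eq:split}, and $E$ splits.
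\end{proof}

\section{Applications}

\subsection{Complexity of toric and quasitoric representatives}

In the next two statements $n\ge n_0$ is fixed, and a class in $\Omega^U_{2n}$ is given by its Chern numbers. By~\cite{bu-ra-98,bu-pa-ra-07}, every class $a$ contains an omnioriented quasitoric manifold. Let $\mathrm{vert}(a)$ be the least number of vertices of the orbit polytope of such a manifold.

\begin{cor}\label{cor:vertices}
The function $\mathrm{vert}\colon\Omega^U_{2n}\to\Z$ is not computable.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to an undecidable set $S$. If $t\in S$, the class $\alpha+t\beta$ contains a smooth projective toric variety, which is a quasitoric manifold over a polytope with $V$ vertices. If $t\notin S$, condition d) fails, so every quasitoric representative has more than $V$ vertices. Thus $t\in S$ if and only if $\mathrm{vert}(\alpha+t\beta)\le V$.
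\end{proof}

For toric varieties the number of vertices is a Chern number. The size of the fan, however, cannot be controlled.

\begin{cor}
There is no computable function $H\colon\Omega^U_{2n}\to\Z$ with the following property: every class $a$ that contains a smooth projective toric variety contains one whose fan in $\Z^n$ has all coordinates of the primitive ray generators at most $H(a)$ in absolute value.
\end{cor}

\begin{proof}
There are finitely many fans with bounded generators. Smoothness and projectivity can be checked on a fan, and the Chern numbers can be computed from it. So such a function would give an algorithm for the toric Hirzebruch problem, contrary to Theorem~\ref{thm:intro}.
\end{proof}

\subsection{Cohomology rings of toric manifolds}

Nabutovsky and Weinberger~\cite{na-we-99} showed that one can decide whether two given closed simply connected manifolds of dimension at least five are diffeomorphic. Thus a manifold can be compared with any \emph{given} toric variety. We show that it cannot be compared with all of them at once.

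\begin{thm}\label{thm:ring}
For every sufficiently large $n$ and every recursively enumerable set $S\subset\Z$ there is a family $Z_t$, $t\in\Z$, of closed simply connected almost complex manifolds of real dimension $2n$, with the following properties.
\begin{itemize}
\item[a)] If $t\in S$, then $Z_t$ is diffeomorphic to a smooth projective toric variety.
\item[b)] If $t\notin S$, then $H^*(Z_t;\Z)$ is not isomorphic, as a graded ring, to the cohomology ring of any smooth complete toric variety or quasitoric manifold.
\end{itemize}
The manifolds $Z_t$ are the projectivisations of bundles over one toric fivefold, whose Chern characters are affine functions of $t$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lm:key1} to a universal set $U$, with $r=n-4>6$. Choose $k$ so that $S=\{t:(k,t)\in U\}$. Put $E=E_{(k,t)}$ and $Z_t=\P(E)$. Statement a) is clear. For b), we assume that $H^*(Z_t;\Z)$ is the cohomology ring of a toric or quasitoric manifold with underlying sphere $\mc K$, and we show that $E$ splits.

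Write this ring as $\Sym(H^2)/I$, and let $\mathfrak m$ be the ideal generated by $H^2$. The ideal $I$ is generated by products of linear forms, one for each minimal non-face of $\mc K$. These products form a basis of $(I/\mathfrak mI)\otimes\Q$ (cf.~\cite{ch-pa-su-10}). Indeed, let $I_{\mc K}$ be the Stanley--Reisner ideal over $\Q$, and let $J$ be the ideal of the $n$ linear relations. They form a regular sequence in $\Q[\mc K]$, so $I_{\mc K}\cap J=JI_{\mc K}$. Hence $I\otimes\Q=I_{\mc K}/JI_{\mc K}$, and the two ideals have the same minimal generators.

On the other hand, by~\eqref{eq:proj} the ideal $I$ is generated by the relations of $H^*(B;\Z)$ and by a lift of $f_E=\sum_ic_i(E)v^{r-i}$. The relations of $B$ are generated in degrees at most $6$, since $\dim B=5$. So the quotient of $\Sym(H^2)$ by the elements of $I$ of degree less than $r$ is $H^*(B;\Z)[v]$, and the image of $I^r$ in this quotient is $\Z f_E$. It follows that $\mc K$ has exactly one minimal non-face with $r$ vertices, and that the corresponding product generates $\Z f_E$:
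\[
\prod_{i=1}^r(k_iv+b_i)=\pm f_E,\qquad k_i\in\Z,\quad b_i\in H^2(B;\Z).
\]
The coefficient of $v^r$ shows that $k_i=\pm1$. Therefore $c(E)=\prod_i(1+k_ib_i)$, and $E$ splits by~\eqref{eq:split}.
\end{proof}

\section{Concluding remarks}

We have shown that the toric Hirzebruch problem has no algorithmic solution in high dimensions, even for classes with a fixed $\chi_y$-genus. We have not computed the number $n_0$. The value given by the proof is very large, and our argument says nothing about small dimensions, while for $n\le3$ the answer is known~\cite{wi-13}.

{\medskip\noindent\bf Problem.} Find the least dimension in which the toric Hirzebruch problem is undecidable. In particular, is it decidable for $n=4$?

\medskip
The Picard number of a toric variety is determined by its $\chi_y$-genus, and in our construction it is bounded independently of $n$. This suggests a second question.

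{\medskip\noindent\bf Problem.} Find the least $\rho$ for which one cannot decide whether a given class contains a smooth projective toric variety of Picard number at most $\rho$.

\medskip
Finally, our construction gives no control over the Milnor numbers of the manifolds $X(E)$. By~\cite{wi-16,so-us-16}, in every dimension some polynomial generator of $\Omega^U_*$ is toric.

{\medskip\noindent\bf Problem.} Is there an algorithm that decides whether a given polynomial generator of $\Omega^U_*$ contains a smooth projective toric variety?

\begin{thebibliography}{99}

\bibitem{bu-pa-15} V.\,M.~Buchstaber, T.\,E.~Panov, \emph{Toric Topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem{bu-pa-ra-07} V.\,M.~Buchstaber, T.\,E.~Panov, N.~Ray, \emph{Spaces of polytopes and cobordism of quasitoric manifolds}, Mosc. Math. J. 7 (2007), 219--242.

\bibitem{bu-ra-98} V.\,M.~Buchstaber, N.~Ray, \emph{Toric manifolds and complex cobordisms}, Russian Math. Surveys 53 (1998), 371--373.

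\bibitem{bu-ve} V.\,M.~Buchstaber, A.\,P.~Veselov, \emph{Chern--Dold character in complex cobordisms and theta divisors}, arXiv:2007.05782.

\bibitem{ch-pa-su-10} S.~Choi, T.~Panov, D.\,Y.~Suh, \emph{Toric cohomological rigidity of simple convex polytopes}, J. London Math. Soc. 82 (2010), 343--360.

\bibitem{da-73} M.~Davis, \emph{Hilbert's tenth problem is unsolvable}, Amer. Math. Monthly 80 (1973), 233--269.

\bibitem{ha-77} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{hi-60} F.~Hirzebruch, \emph{Komplexe Mannigfaltigkeiten}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960, 119--136.

\bibitem{jo-04} B.~Johnston, \emph{The values of the Milnor genus on smooth projective connected complex varieties}, Topology Appl. 138 (2004), 189--206.

\bibitem{ma-we} F.~Manin, S.~Weinberger, \emph{Algorithmic aspects of immersibility and embeddability}, arXiv:1812.09413.

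\bibitem{ma-70} Yu.\,V.~Matiyasevich, \emph{Enumerable sets are Diophantine}, Soviet Math. Dokl. 11 (1970), 354--358.

\bibitem{na-we-99} A.~Nabutovsky, S.~Weinberger, \emph{Algorithmic aspects of homeomorphism problems}, Contemp. Math. 231 (1999), 245--250.

\bibitem{sh-16} Ya.~Shitov, \emph{How hard is the tensor rank?}, arXiv:1611.01559.

\bibitem{so-us-16} G.~Solomadin, Yu.~Ustinovskiy, \emph{Projective toric generators in the unitary cobordism ring}, arXiv:1602.02448.

\bibitem{st-68} R.\,E.~Stong, \emph{Notes on Cobordism Theory}, Princeton Univ. Press, 1968.

\bibitem{wi-13} A.~Wilfong, \emph{Smooth projective toric variety representatives in complex cobordism}, preprint, 2013.

\bibitem{wi-16} A.~Wilfong, \emph{Toric polynomial generators of complex cobordism}, Algebr. Geom. Topol. 16 (2016), 1473--1491; arXiv:1308.2010.

\end{thebibliography}

\end{document}
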